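\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{{\bf p}}
\newcommand{\w}{{\bf w}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\W}{{\bf W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\core}{core}

\begin{document}
\title{Hurwitz theory of elliptic orbifolds by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} By theorems of Eskin--Okounkov and Engel, the branched covers of an elliptic orbifold $E/\langle\zeta_N\rangle$ with fixed ramification are counted by a quasimodular form for $\Gamma(N)$. We give a short proof which needs neither Fock space nor contour integration.

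The hook-length weight governing the count belongs to a polynomial family. At non-negative integer values of the parameters, the sum over partitions collapses to a Wronskian of Eisenstein series, and Jacobi's identity for Wronskians proves quasimodularity by induction. Interpolation then gives all values of the parameters. The argument treats every $N$ and every $N$-core, and yields brackets of pure weight. \end{abstract}

\maketitle

\section{Introduction}

An automorphism $\zeta_N$ of an elliptic curve $E$ has order $N=1,2,3,4$ or $6$. The quotient $X_N:=E/\langle\zeta_N\rangle$ is $E$ itself when $N=1$. In the other four cases it is a sphere with orbifold points of orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Branched covers of $X_N$ encode surfaces tiled by quadrilaterals, hexagons or triangles, and their asymptotic number gives the volumes of moduli spaces of flat surfaces \cite{eo1,eo2,e1}.

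Write $t(x)$ for the orbifold order of $x\in X_N$, so that $t(x)=1$ at an ordinary point. A {\it branching profile} $D$ is a finite list of pairs $(x_i,\mu_i)$, with $x_i\in X_N$ not necessarily distinct and $\mu_i$ a positive integer. Put $|D|:=\sum\mu_i$. A cover with profile $D$ is a branched cover $\sigma\colon\Sigma\to X_N$ with distinct marked points $y_i\in\sigma^{-1}(x_i)$ of ramification index $\mu_i$, such that every other point $y$ has index $t(\sigma(y))$. Consider the sum
$$\sum_\sigma\frac{q^{\deg(\sigma)/N}}{|{\rm Aut}\,\sigma|},\qquad q=e^{2\pi i\tau}.$$
We call it $H_N^{dis}(D)$ when taken over all covers with profile $D$, $H_N^\bullet(D)$ when every component must carry a marked point, and $H^\circ_N(D)$ when $\Sigma$ must be connected. If $\mu_i\neq t(x_i)$ for all $i$, forgetting the marks only divides these series by a constant. We give a new proof of:

\begin{theorem}[Eskin--Okounkov \cite{eo1,eo2}, Engel \cite{e1,e2}]\label{intro} For $N=1,2,3,4,6$ and any non-empty profile $D$, the series $H^\bullet_N(D)$ and $H_N^\circ(D)$ are quasimodular forms for $\Gamma(N)$, of mixed weight at most $3|D|$. \end{theorem}

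We also prove the finer result behind it, Theorem \ref{brackets}. That theorem concerns averages over partitions, holds for every $N\geq1$, and gives pure weight. It contains the two quasimodularity theorems stated in \cite[\S4.5]{e1}.

The proof in \cite{e1}, modelled on \cite{eo2}, realizes a hook-length weight as the diagonal of a vertex operator. The boson-fermion correspondence turns the averages into iterated contour integrals of a multivalued theta quotient. Purity of weight is then drawn from a symmetrization theorem \cite{op}, and holomorphy at the cusps from a growth estimate. Non-empty cores, which are needed for general $D$, require further operators and the sequel \cite{e2}. Other proofs are known for $N=1$ \cite{zagier,gm1,hm} and $N=2$ \cite{gm2}. Of these, only Zagier's avoids integrating quasi-elliptic functions. We know of no other proof for $N\geq 3$.

Our starting point is that the charges of the $N$ quotients of a partition may be treated as free parameters. Each $q$-coefficient of an average is a polynomial in them, and quasimodular forms of a given weight and level form a finite-dimensional space. So it suffices to consider a Zariski dense set of charges. We take charges which differ by integers. These never come from a partition, but for them the sum can be done by hand.

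In Section \ref{quotients}, we reduce Theorem \ref{intro} to Theorem \ref{brackets}. This reduction is Engel's \cite[\S4]{e1}, building on \cite{eo2,rz}, and we include it with proofs.

In Section \ref{family}, we define the polynomial family and evaluate it at the two kinds of charges. The family is Nekrasov's weight for a cyclic quiver \cite{no,co}, and the same cyclic structure appears in operator form in \cite{e2}. Interpolating a hook-length series from integer parameters is the method by which Westbury \cite{westbury} and Han \cite{han} proved the Nekrasov--Okounkov formula.

In Section \ref{proof}, we prove quasimodularity for the whole family. Summing over the total charge and then removing a theta function is a device of Kaneko--Zagier \cite{kz} and Bloch--Okounkov \cite{bo}; our version is close to \cite{zagier}. The new steps are the Wronskian formula and the Toda-type induction based on it. Related determinants of Lambert series occur in \cite{milne,rosengren}.

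In Section \ref{cores}, we show that a non-empty core contributes one explicit modular factor. The appendix checks the formulas for $N=3$.

We quote only the classical character theory of symmetric groups, the Okounkov--Olshanski formula (\ref{oo}), Jacobi's identity (\ref{jacobi}), and standard facts on quasimodular forms, Eisenstein series and Klein forms. Throughout, $\N=\{0,1,2,\dots\}$, congruences are mod $N$ unless indicated, and $[P]$ is $1$ or $0$ according as $P$ is true or false.

\section{Quotients, cores, and Hurwitz numbers}\label{quotients}

\subsection{Beads and runners} For a partition $\lambda$, let $Y_\lambda:=\{\lambda_i-i+\frac12: i\geq1\}$. A {\it bead set} of {\it charge} $s\in\C$ is a set $Y=Y_\lambda+s$. Equivalently, a bead set is a subset of a coset of $\Z$ which contains all points far to the left and none far to the right. Define its power sums by the expansion
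$$\sum_{y\in Y}e^{yv}=\frac1v+\sum_{k\geq0}\p_k(Y)\frac{v^k}{k!}.$$
Adding a bead at $y$ increases $\p_k$ by $y^k$, and
\begin{gather} \p_0(Y_\lambda+s)=s,\qquad \p_1(Y_\lambda+s)=|\lambda|+\tfrac12s^2-\tfrac1{24},\label{low}\\
\p_k(Y+\nu)=\frac{\nu^{k+1}}{k+1}+\sum_{i=0}^k\binom ki\nu^{k-i}\p_i(Y).\label{shift}\end{gather}

We recall the abacus \cite[\S2.7]{jk}. The hooks of $\lambda$ of length $h$ correspond to the beads $y\in Y_\lambda$ with $y-h\notin Y_\lambda$. For $a$ mod $t$, the $a$th {\it $t$-runner} of $\lambda$ is the bead set
$$\{y/t\,:\,y\in Y_\lambda,\ y\equiv a-\tfrac12\bmod t\}=Y_{\lambda^{a/t}}+s_a.$$
The $\lambda^{a/t}$ are the {\it $t$-quotients}. Their hook lengths, multiplied by $t$, are the hook lengths of $\lambda$ divisible by $t$. The {\it $t$-core} of $\lambda$ is the partition with the same charges $s_a$ and empty quotients. The values of $\p_k$ on the runners add up to $t^{-k}\p_k(Y_\lambda)$; in particular $\sum s_a=0$.

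Removing a $t$-rim hook moves one bead of $Y_\lambda$ down by $t$, and its sign in the Murnaghan--Nakayama rule is the parity of the number of beads passed. The product $\sgn_t(\lambda)$ of these signs is the same along every route from $\lambda$ to its $t$-core.

Fix $N\geq 1$ and write $\core\lambda$ for the $N$-core.

\begin{lemma}\label{move} Move a bead of $Y_\lambda$ from $y$ to a vacant position $y+N$, and put $b_j:=[y+j\in Y_\lambda]$ for $0<j<N$. Then the number of hooks of length $\equiv0$ grows by $1$, and the number of length $\equiv j$ grows by $1+b_j-b_{N-j}$. For $t\mid N$, the sign $\sgn_t$ is multiplied by $\prod_{t\nmid j}(-1)^{b_j}$. \end{lemma}

\begin{proof} One $N$-quotient gains a box. Among hooks of length $\equiv j$, the moved bead gains one if $y+N-j$ is vacant, and the vacancy, which moves from $y+N$ to $y$, gains one if $y+j$ is occupied. Finally, the move can be made in $N/t$ steps of length $t$, advancing the intermediate beads of that $t$-runner first. These steps pass each $y+j$ with $t\nmid j$ exactly once. \end{proof}

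\subsection{The brackets} For an $N$-tuple of bead sets $Y=(Y_1,\dots,Y_N)$, indexed mod $N$, put
$$\PP_k(Y):=\frac1N\sum_a\p_k(Y_a),\qquad \PP_{k,r}(Y):=\p_k(Y_r)-\p_k(Y_{r+1})\quad(0<r<N).$$

\begin{definition} Let $\Lambda_N:=\C[\PP_k,\PP_{k,r}:k\geq1]$, graded by ${\rm wt}\,\PP_k=k+1$ and ${\rm wt}\,\PP_{k,r}=k$. We evaluate $\F\in\Lambda_N$ on a partition through its $N$-runners. With $h$ running over the hook lengths of $\lambda$, let
$$\w(\lambda):=\frac{\prod_{h\equiv1}(-h)\prod_{h\equiv-1}h}{\prod_{h\equiv0}(-h^2)}.$$ \end{definition}

Thus $|\w(\lambda)|=\prod h^{\epsilon(h)}$, where $\epsilon(h):=[h\equiv1]+[h\equiv-1]-2[h\equiv0]$. For $N=1$ we have $\w=1$. For $N\geq2$, the move in Lemma \ref{move} preserves $\sum\epsilon(h)$ and multiplies the sign of $\w$ by $(-1)^{b_1+b_{N-1}}$.

Let $QM_k(\Gamma)$ be the weight $k$ part of the ring generated by the holomorphic modular forms for $\Gamma$ and the Eisenstein series $E_2$. It is finite-dimensional, and $q\frac{d}{dq}$ maps it into $QM_{k+2}(\Gamma)$ \cite{kz}. We abbreviate $QM_k:=QM_k(\Gamma_1(N))$.

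\begin{theorem}\label{brackets} Let $N\geq1$ and let $\eta$ be an $N$-core. There is a modular form $\Phi_\eta$ for $\Gamma(N)$, of pure weight at most $2|\eta|$ and with $\Phi_\emptyset=1$, such that for all $\F\in\Lambda_N$ of pure weight $k$,
$$\frac{\sum_{\core\lambda=\eta}\,q^{|\lambda|/N}\w(\lambda)\F(\lambda)}{\sum_{\core\lambda=\emptyset}\,q^{|\lambda|/N}\w(\lambda)}\ \in\ \Phi_\eta\cdot QM_k.$$ \end{theorem}

\begin{remark} The generators $\p^r_k$ of \cite{e1} equal $N^k\sum_a\zeta_N^{ra}\p_k(Y_a)$, so $\Lambda_N$ is the complexification of the graded algebra $\Lambda_N^*$ used there. On partitions with core $\eta$, the weight ${\bf w}_{N,\eta}$ of \cite{e1,e2} is $\w/\w(\eta)$. Indeed, its sign is that of a product of Cauchy determinants of adjacent runners, which also changes by $(-1)^{b_1+b_{N-1}}$ under the move in Lemma \ref{move}. \end{remark}

\subsection{Reduction to brackets} Let $N=1,2,3,4$ or $6$. Given $D$, let $\mu^x$ be the partition formed by the $\mu_i$ with $x_i=x$.

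\begin{proposition}\label{hurwitz} There are $\F_\eta\in\Lambda_N$, indexed by the $N$-cores and of mixed weight at most $\sum_x2|\mu^x|/t(x)$, such that
$$H_N^{dis}(D)=\sum_\eta\sum_{\core\lambda=\eta}q^{|\lambda|/N}\w(\lambda)\F_\eta(\lambda).$$
We have $\F_\eta=0$ if $|\eta|>|\mu^x|$ at some point with $t(x)=N$, and $\F_\emptyset=1$ if $D$ is empty. \end{proposition}

\begin{proof} Let $\Pi_t(\lambda)$ be the product of the hook lengths divisible by $t$, so that $\Pi_1(\lambda)=|\lambda|!/\dim\lambda$. If $X_N$ has genus $g$, the Frobenius formula reads
$$H_N^{dis}(D)=\sum_\lambda q^{|\lambda|/N}\,\Pi_1(\lambda)^{2g-2}\prod_x{\bf f}_x(\lambda),\qquad {\bf f}_x(\lambda):=\frac{\Pi_1(\lambda)\,\chi^\lambda(\mu,t^d)}{t^d\,d!\,\prod\mu_i}.$$
In ${\bf f}_x$ we have written $t=t(x)$, $\mu=\mu^x$ and $d=(|\lambda|-|\mu|)/t$, and ${\bf f}_x(\lambda)=0$ unless $d\in\N$.

Okounkov and Olshanski \cite[\S1, Theorem 8.1]{oo} attach to each partition $\rho$ a polynomial ${\bf s}_\rho(\lambda)$ in the $\p_k(Y_\lambda)$, of degree $|\rho|$ when $\deg\p_k=k$. It vanishes unless $\rho\subset\lambda$, and otherwise satisfies
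\begin{equation}\label{oo}\frac{\dim(\lambda/\rho)}{|\lambda/\rho|!}=\frac{{\bf s}_\rho(\lambda)}{\Pi_1(\lambda)}.\end{equation}
Compute $\chi^\lambda(\mu,t^d)$ by removing the $d$ rim hooks of length $t$ first. This leaves a partition $\rho$ of size $|\mu|$ with the same $t$-core as $\lambda$. It is reached in $d!\prod_a\dim(\lambda^{a/t}/\rho^{a/t})/|\lambda^{a/t}/\rho^{a/t}|!$ ways, all of sign $\sgn_t(\lambda)\sgn_t(\rho)$. Summing over such $\rho$,
$${\bf f}_x(\lambda)=\sgn_t(\lambda)\frac{\Pi_1(\lambda)}{\Pi_t(\lambda)}\cdot\sum_\rho\frac{\sgn_t(\rho)\chi^\rho(\mu)}{\prod\mu_i}\prod_a t^{|\rho^{a/t}|}\,{\bf s}_{\rho^{a/t}}(\lambda^{a/t}).$$
This also holds if $d\notin\N$, when both sides vanish.

Now fix $\core\lambda=\eta$, which also fixes the $t$-core. Each $t$-runner is a rescaled union of $N$-runners. By (\ref{shift}), $\p_k(Y_{\lambda^{a/t}})$ is therefore given by an element of $\Lambda_N$ of weight at most $k+1\leq2k$. So the sum over $\rho$ is given by an element of weight at most $2|\mu|/t$. It is empty if $t=N$ and $|\eta|>|\mu|$.

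It remains to collect the other factors. Inspecting the five orbifolds gives
$$2g-2+\#\{x\,:\,t(x)\nmid h\}=\epsilon(h).$$
Hence $\Pi_1^{2g-2}\prod_x\Pi_1/\Pi_{t(x)}=|\w|$. For $N\geq 2$, the same identity shows that the move in Lemma \ref{move} multiplies $\prod_x\sgn_{t(x)}$ by $(-1)^{b_1+b_{N-1}}$. So this product is the sign of $\w$, up to a sign depending only on $\eta$ and equal to $1$ for $\eta=\emptyset$. For $N=1$ all signs are $1$. \end{proof}

\begin{proof}[Proof of Theorem \ref{intro}, assuming Theorem \ref{brackets}] Splitting off the unmarked components gives $H_N^\bullet(D)=H_N^{dis}(D)/H_N^{dis}(\emptyset)$. By Proposition \ref{hurwitz}, this is a finite sum of the series in Theorem \ref{brackets}. Their weights are at most $2|\eta|+\sum_x2|\mu^x|/t(x)\leq3|D|$. Next, $H_N^\bullet(D)$ is the sum of $\prod H_N^\circ(D_j)$ over all set partitions $\{D_j\}$ of the list $D$. The claim for $H_N^\circ(D)$ follows by induction on the length of $D$. \end{proof}

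\section{A polynomial family of weights}\label{family}

\subsection{Varying the charges} Let $Y=Y_\lambda+s$ and $Y'=Y_{\lambda'}+s'$, and put $m=s-s'$. For $d\in m+\Z$, the sets $Y\setminus(Y'+d)$ and $(Y'+d)\setminus Y$ are finite, and their sizes differ by $m-d$. Let $\ell_d(Y,Y')$ be the smaller size. With $x_+:=\max(x,0)$,
\begin{equation}\label{ell}\ell_d(Y,Y')=|Y\setminus(Y'+d)|-(m-d)_+=|(Y'+d)\setminus Y|-(d-m)_+.\end{equation}
It vanishes exactly when one of $Y$ and $Y'+d$ contains the other, which is the case for almost all $d$. Define, with $0^0=1$,
$$\mathcal N(Y,Y'):=\prod_d d^{\,\ell_d(Y,Y')}=\prod_{j\in\Z}(m+j)^{\ell_j(Y_\lambda,Y_{\lambda'})}.$$
For fixed $\lambda$ and $\lambda'$ this is a polynomial in $m$. Also $\mathcal N(Y,Y)=\prod(-h^2)$, taken over the hook lengths of $\lambda$.

\begin{definition} The weight of an $N$-tuple of bead sets is
$$\W(Y):=\prod_{a\bmod N}\frac{\mathcal N(Y_a,Y_{a+1})}{\mathcal N(Y_a,Y_a)}.$$
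Given $m=(m_1,\dots,m_{N-1})\in\C^{N-1}$, put $m_N:=-\sum_{r<N}m_r$, and define charges $s_a$ by $s_a-s_{a+1}=m_a$ and $\sum s_a=0$. Summing over all tuples $Y_a=Y_{\lambda^a}+s_a$ with these charges, let
$$Z_m:=\sum_Yq^{\sum|\lambda^a|}\,\W(Y),\qquad \langle\F\rangle_m:=\frac1{Z_m}\sum_Yq^{\sum|\lambda^a|}\,\W(Y)\F(Y).$$ \end{definition}

If all $\lambda^a$ are empty then all $\ell_d$ vanish, so $Z_m=1+O(q)$. Hence {\it every $q$-coefficient of $Z_m$ and of $\langle\F\rangle_m$ is a polynomial in $m$}. For $r$ mod $N$, put
$$\kappa_r:=\prod_{n\geq1}(1-q^n)^{[n\equiv r]+[n\equiv-r]-2[n\equiv0]},$$
so that $\kappa_0=1$ and $\kappa_{-r}=\kappa_r$. In Section \ref{proof} we prove:

\begin{theorem}\label{main} For every $m\in\C^{N-1}$:
\begin{enumerate}
\item[(a)] $\langle\F\rangle_m\in QM_k$ for all $k$ and all $\F\in\Lambda_N$ of pure weight $k$;
\item[(b)] $Z_m=Z_0\prod_{1\leq a<b\leq N}\kappa_{b-a}^{m_am_b}$.
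\end{enumerate}\end{theorem}

Part (b) is a known type of identity \cite{no,co}. Here it is a by-product of the proof of (a).

\subsection{Two specializations} The charges which occur for partitions recover the weight $\w$.

\begin{lemma}\label{rational} Let $N\geq2$. The charges of the $N$-runners of an $N$-core $\eta$ satisfy $m_a=n_a-\frac1N$, where $n_a\in\Z$, $\sum n_a=1$, and $\sum\frac12n_a(n_a-1)\leq2|\eta|$. If $Y$ is the tuple of $N$-runners of a partition $\lambda$ with core $\eta$, then $\W(Y)=\w(\lambda)/\w(\eta)$. \end{lemma}

\begin{proof} The runner $Y_a$ lies in $(a-\frac12)/N+\Z$, so $m_a\in-\frac1N+\Z$. Since $\sum m_a=0$, we get $\sum n_a=1$. Let $d\in-\frac1N+\Z$. If $d>0$, then $\sum_a|Y_a\setminus(Y_{a+1}+d)|$ counts the hooks of $\lambda$ of length $Nd\equiv-1$. If $d<0$, then $\sum_a|(Y_{a+1}+d)\setminus Y_a|$ counts those of length $-Nd\equiv1$.

By (\ref{ell}), up to a non-zero factor depending only on $\eta$, the weight $\W(Y)$ is therefore $\w(\lambda)$ with each $h$ replaced by $h/N$. The resulting factor $N^{-\sum\epsilon(h)}$ also depends only on $\eta$. For $\lambda=\eta$ all $\ell_d$ vanish and $\W=1$, which fixes the constant. In that case (\ref{ell}) shows that the hook counts above add up to
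$$\sum_a\Big(\sum_{j\geq1}(n_a-j)_++\sum_{j\leq0}(j-n_a)_+\Big)=\sum_a\tfrac12n_a(n_a-1),$$
and no hook of $\eta$ has been counted more than twice. \end{proof}

At integer charges, the hook lengths cancel altogether. Write $\Delta(x_1,\dots,x_n):=\prod_{i<j}(x_j-x_i)$.

\begin{lemma}\label{integer} Let $m\in\N^{N-1}$. Then $\W(Y)=0$ unless $Y$ is a {\rm flag}, meaning that $Y_1\supset\dots\supset Y_N$. For a flag, list the $m_r$ elements of $I_r:=Y_r\setminus Y_{r+1}$ in any order. Then, for a constant $C_m\neq0$,
$$\W(Y)=C_m\,\Delta(I_1)\cdots\Delta(I_{N-1})\,\Delta(I_1,\dots,I_{N-1}).$$ \end{lemma}

\begin{proof} Since $m_r\geq0$, the factor of $\mathcal N(Y_r,Y_{r+1})$ with $d=0$ vanishes unless $Y_r\supset Y_{r+1}$. For a flag, all $\ell_0$ are zero. By (\ref{ell}), the exponent of $d\neq0$ in $\W(Y)$ is a function of $(m,d)$ plus
\begin{multline*}\sum_a\big(|Y_a\setminus(Y_{a+1}+d)|-|Y_a\setminus(Y_a+d)|\big)\\=\sum_{x-y=d}\ \sum_a\,[x\in Y_a]\big([y\in Y_a]-[y\in Y_{a+1}]\big).\end{multline*}
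The inner sum vanishes unless $y$ lies in some $I_r$. Then only $a=r$ and $a=N$ contribute, giving $[x\in Y_r\setminus Y_N]$. So $\W(Y)$ is a non-zero constant times $\prod(x-y)$, taken over distinct $y\in I_r$ and $x\in I_{r'}$ with $r\leq r'$. \end{proof}

\section{Wronskians of Eisenstein series}\label{proof}

This section proves Theorem \ref{main}. Until its last paragraph, $m\in\N^{N-1}$.

\subsection{Summing over flags} Introduce variables $z_k$ for $k\geq0$, and $z_{k,r}$ for $k\geq1$ and $0<r<N$. We work with formal power series in these variables, whose coefficients are Laurent series in a root of $q$, and we allow division by $z_0$. The symbol $\doteq$ means equality up to a factor $Cq^\rho$ with $C\in\C^*$ and $\rho\in\Q$. Put
$$\Omega:=\exp\Big(\sum z_k\PP_k+\sum z_{k,r}\PP_{k,r}\Big),\qquad \partial_r:=\frac\partial{\partial z_{1,r}},\qquad\partial:=\sum_r\partial_r.$$
For $j$ mod $N$, let $\delta_j:=[j\equiv0]$, let $\nu$ run over $\frac12+\frac jN+\Z$, and define
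\begin{align*}\theta_j(z_0)&:=\sum_\nu(-1)^{\lfloor\nu\rfloor}q^{N\nu^2/2}e^{\nu z_0},\\ T^j_m&:=\frac1{\vartheta_j}\sum_\nu(-1)^{\lfloor\nu\rfloor}q^{N\nu^2/2}\,\big\langle\Omega(Y+\nu)\big\rangle_m.\end{align*}
Here $\vartheta_j\neq0$ is the coefficient of $z_0^{\delta_j}$ in $\theta_j$. We have $\PP_0(Y+\nu)=\nu$, so $T_m^j$ becomes $\theta_j/\vartheta_j$ when all variables but $z_0$ vanish. Also $\theta_0$ is odd, and $\PP_{1,r}(Y+\nu)=\PP_{1,r}(Y)+m_r\nu$. Hence at $z=0$,
\begin{equation}\label{values}T^j_m(0)=1\ \ (j\not\equiv0),\qquad T^0_m(0)=0,\qquad\partial_rT^0_m(0)=m_r.\end{equation}

For an integer $0\leq c<N$, let $L:=\frac cN+\Z$ and $V:=\{x\in L:x<0\}$. Put $f(x):=\sum z_kx^k$, $g_r(x):=\sum z_{k,r}x^k$ and $u(x):=q^xe^{f(x)/N}$, and define
\begin{align*}U_c&:=e^{\sum z_k\p_k(V)}\prod_{x\in L\setminus V}\big(1-u(x)^N\big)\prod_{x\in V}\big(1-u(x)^{-N}\big),\\ \varphi_{c,r}&:=\sum_{x\in L}\omega_r(x),\qquad\text{where }\ \omega_r(x):=\frac{u(x)^re^{g_r(x)}}{1-u(x)^N}\quad(0<r<N).\end{align*}
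Both converge $q$-adically. Let $\Wr$ denote the Wronskian with respect to $\partial$, equal to $1$ on the empty list.

\begin{proposition}\label{wronskian} Let $\Psi_m$ be the list of all $\partial^i\varphi_{c,r}$ with $0<r<N$ and $0\leq i<m_r$. If $j\equiv c+\sum_{r<N} rm_r$, then
$$Z_m\,\vartheta_j\,T^j_m\doteq U_c\cdot\Wr(\Psi_m).$$ \end{proposition}

\begin{proof} By Lemma \ref{integer}, only flags $Y$ contribute to the left side. Since $Ns_N=-\sum_{r<N} rm_r$, the translates $Y+\nu$ run exactly once through the flags in $L$ with $|I_r|=m_r$. Translation preserves $\W$. By (\ref{low}), $\sum|\lambda^a|+N\nu^2/2$ differs by a constant from $\sum\p_1(Y_a+\nu)$. So the left side is $\doteq$ to
$$\sum_{\text{flags }Y\text{ in }L,\ |I_r|=m_r}\W(Y)\cdot(-1)^{\p_0(Y_N)-\p_0(V)}\,q^{\sum\p_1(Y_a)}\,\Omega(Y).$$
The factor following $\W(Y)$ is its value at $(V,\dots,V)$ times a product over the points $x\in L$. A point $x\geq0$ contributes $1$, $-u(x)^N$ or $u(x)^re^{g_r(x)}$, according as it lies in no $Y_a$, in every $Y_a$, or in $I_r$. A point $x<0$ contributes the same, multiplied by $-u(x)^{-N}$. Now $\W$ depends only on the $I_r$. Summing over the two states of each remaining point gives, up to $\doteq$,
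$$U_c\sum_{I_r\subset L,\ |I_r|=m_r}\Delta(I_1,\dots,I_{N-1})\prod_r\Big(\Delta(I_r)\prod_{x\in I_r}\omega_r(x)\Big).$$
We need not require the $I_r$ to be disjoint, as the first $\Delta$ vanishes otherwise.

On the other hand, $\partial\omega_r(x)=x\omega_r(x)$. So $\Wr(\Psi_m)$ has the entry $\sum_xx^{i+l}\omega_r(x)$ in row $(r,i)$ and column $l$. By linearity in the rows, it is the sum of $\Delta(x)\prod x_{r,i}^i\,\omega_r(x_{r,i})$ over all tuples $x=(x_{r,i})$ in $L$. Collecting the orderings of each set $I_r=\{x_{r,i}\}_i$ turns $\prod_ix_{r,i}^i$ into $\Delta(I_r)$. \end{proof}

\subsection{Quasimodular series} For $0\leq r<N$ and $i,j\in\N$, not all three zero, put
$$G^r_{i,j}:=C^r_{i,j}+\sum_{\substack{x\in r/N+\Z,\ y\in\Z\\ xy>0}}\sgn(x)\,x^iy^jq^{Nxy}.$$
In terms of Bernoulli polynomials, $C^r_{i,0}=-B_{i+1}(\frac rN)/(i+1)$ and $C^0_{0,j}=-B_{j+1}(0)/(j+1)$; all other constants are zero. Then $G^r_{k-1,0}$ and $G^r_{0,k-1}$ are classical Eisenstein series lying in $QM_k$ \cite[Chapter 4]{ds}. For $k\geq3$ they are constant multiples of $\sum'e^{-2\pi irb/N}(Na\tau+b)^{-k}$ and $\sum'((Na+r)\tau+b)^{-k}$, summed over $a,b\in\Z$. Since $q\frac d{dq}G^r_{i,j}=NG^r_{i+1,j+1}$ and $G^0_{1,1}=0$, we get
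\begin{equation}\label{eis}G^r_{i,j}\in QM_{i+j+1}.\end{equation}

Give $z_k$ weight $k+1$ and $z_{k,r}$ weight $k$. Following \cite{bo}, let $R_n$ be the space of power series in which each monomial of weight $k$ has its coefficient in $QM_{k+n}$, this being zero in negative weight. Then $R_nR_{n'}\subset R_{n+n'}$, $\partial_rR_n\subset R_{n+1}$ and $z_0\in R_{-1}$. The ring $R_0$ contains the exponential of each of its elements with zero constant term, and the inverse of each of its other elements.

\begin{lemma}\label{base} For every $c$, we have $T^c_0\in z_0^{\delta_c}R_0$, $\ \theta_c/\vartheta_c\in z_0^{\delta_c}R_0$ and $\vartheta_c\doteq\vartheta_0\kappa_c$. Moreover $z_0\varphi_{0,r}$ lies in $R_0$ and has constant term $-1$. \end{lemma}

\begin{proof} Summing a geometric series gives $\p_k(V)=B_{k+1}(\frac cN)/(k+1)$. The factors of $U_c$ with $x\neq0$ have logarithm
$$-\sum_{x\in L,\ y\in\Z,\ xy>0}|y|^{-1}q^{Nxy}e^{yf(x)}.$$
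If $c=0$, there is also the factor
$$1-e^{z_0}=-z_0\exp\Big(\frac{z_0}2+\sum_{n\geq2}\frac{B_n(0)}n\frac{z_0^n}{n!}\Big).$$
So for $n\geq1$, the derivative of $\log(U_c/z_0^{\delta_c})$ by $z_{k_1},\dots,z_{k_n}$ at $z=0$ is $-G^c_{K,n-1}$, where $K=\sum k_i$. The exception is $c=K=n-1=0$, where it vanishes. By (\ref{eis}) the derivative has weight $K+n$, which is the weight of $z_{k_1}\cdots z_{k_n}$. Therefore
$$U_c=(-z_0)^{\delta_c}\prod_{n\geq1}(1-q^n)^{[n\equiv c]+[n\equiv-c]}\cdot S$$
for some $S\in R_0$ with $S(0)=1$. By Proposition \ref{wronskian}, $Z_0\vartheta_cT_0^c\doteq U_c$, and the coefficient of $z_0^{\delta_c}$ in $T^c_0$ is $1$. Hence $T_0^c=z_0^{\delta_c}S$ and $\vartheta_c\doteq\vartheta_0\kappa_c$. Setting the variables other than $z_0$ to zero gives the claim on $\theta_c/\vartheta_c$.

Next, expanding each term in a geometric series,
$$\varphi_{0,r}=-\sum_{n\geq0}B_n(\tfrac rN)\frac{z_0^{n-1}}{n!}+\sum_{\substack{y\in r/N+\Z,\ x\in\Z\\ xy>0}}\sgn(y)\,q^{Nxy}e^{yf(x)+g_r(x)}.$$
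Differentiate $\varphi_{0,r}+z_0^{-1}$ at $z=0$ by $n$ of the variables $z_k$ and by any number of the $z_{k,r}$, with all indices $k$ adding up to $K$. The result is $G^r_{n,K}$. So $\varphi_{0,r}+z_0^{-1}\in R_1$. \end{proof}

Call $m$ {\it good} if Theorem \ref{main}(a) holds for $m$. The next lemma lets us test this with whichever $j$ is convenient.

\begin{lemma}\label{test} For any given $j$, the vector $m$ is good if and only if $T^j_m\in R_{-\delta_j}$. \end{lemma}

\begin{proof} Let $\F\in\Lambda_N$ be a monomial of weight $k$. Since $\PP_0(Y)=0$ and $\PP_{0,r}(Y)=m_r$, formula (\ref{shift}) gives $\F(Y+\nu)=\sum_{i=0}^k\nu^i\F_i(Y)$, where $\F_0=\F$ and $\F_i\in\Lambda_N$ has pure weight $k-i$. To $\F$ corresponds a monomial of weight $k$ in the variables other than $z_0$. Its coefficient in $T_m^j$ is a non-zero constant times
$$\sum_{i=0}^k\frac{\theta_j^{(i)}(z_0)}{\vartheta_j}\,\langle\F_i\rangle_m.$$
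By Lemma \ref{base}, the coefficient of $z_0^n$ in $\theta_j^{(i)}/\vartheta_j$ lies in $QM_{n+i-\delta_j}$. So $T_m^j\in R_{-\delta_j}$ if $m$ is good. Conversely, if $T_m^j\in R_{-\delta_j}$, the coefficient of $z_0^{\delta_j}$ shows that
$$\langle\F\rangle_m\in QM_k+\sum_{i\geq1}QM_i\cdot\langle\F_i\rangle_m,$$
and $m$ is good by induction on $k$. \end{proof}

\subsection{Induction and interpolation} For any list $\Psi$ and any $\psi,\psi'$, the Desnanot--Jacobi determinant identity gives
\begin{equation}\label{jacobi}\Wr(\Psi)\,\Wr(\Psi,\psi,\psi')=\Wr\big(\Wr(\Psi,\psi),\Wr(\Psi,\psi')\big).\end{equation}

\begin{proof}[Proof of Theorem \ref{main}] We first treat $m\in\N^{N-1}$, by induction on $|m|:=\sum_{r<N}m_r$. Let $e_1,\dots,e_{N-1}$ be the standard basis. By Lemmas \ref{base} and \ref{test}, $m=0$ is good. Proposition \ref{wronskian} with $c=0$ gives
$$Z_{e_r}\vartheta_r\cdot T^r_{e_r}\doteq Z_0\vartheta_0\cdot T^0_0\varphi_{0,r}.$$
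By Lemma \ref{base}, $T^0_0\varphi_{0,r}$ lies in $R_0$ and has constant term $-1$. Setting $z=0$, we find $Z_{e_r}\kappa_r=Z_0$, as both sides are $1+O(q)$. It follows that $T^r_{e_r}\in R_0$, so $e_r$ is good.

Now suppose that $m$, $m+e_a$ and $m+e_b$ are good, where $a=b$ is allowed. Choose $c\equiv-a-\sum_{r<N} rm_r$. In Proposition \ref{wronskian}, the vectors $m$, $m+e_a$, $m+e_b$ and $m+e_a+e_b$ then have $j\equiv-a$, $0$, $b-a$ and $b$. Apply (\ref{jacobi}) to
$$\Psi=\Psi_m,\qquad\psi=\partial^{m_a}\varphi_{c,a},\qquad\psi'=\partial^{m_b+[a=b]}\varphi_{c,b}.$$
Up to order, $(\Psi,\psi)$ is $\Psi_{m+e_a}$ and $(\Psi,\psi,\psi')$ is $\Psi_{m+e_a+e_b}$. If $a\neq b$, then $(\Psi,\psi')$ is $\Psi_{m+e_b}$. If $a=b$, then $\Wr(\Psi,\psi')=\partial_a\Wr(\Psi,\psi)$, because $\partial_a$ acts as $\partial$ on $\varphi_{c,a}$ and kills the other $\varphi_{c,r}$. Accordingly, put
$$A:=T^0_{m+e_a},\qquad A':=\begin{cases}T^{b-a}_{m+e_b}&\text{if }a\neq b,\\ \partial_aA&\text{if }a=b.\end{cases}$$
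Multiplying (\ref{jacobi}) by $U_c^2$, which is killed by every $\partial_r$, we obtain
\begin{multline}\label{toda}Z_mZ_{m+e_a+e_b}\,\vartheta_{-a}\vartheta_b\cdot T^{-a}_m\,T^b_{m+e_a+e_b}\\ \doteq Z_{m+e_a}Z_{m+e_b}\,\vartheta_0\vartheta_{b-a}\cdot(A\,\partial A'-A'\,\partial A).\end{multline}

By Lemma \ref{test}, $A\in R_{-1}$ and $A'\in R_0$, so $A\,\partial A'-A'\,\partial A\in R_0$. Its constant term is a non-zero number: by (\ref{values}), $A(0)=0$, $\partial A(0)=|m|+1$, and $A'(0)$ is $1$ or $m_a+1$. Setting $z=0$ in (\ref{toda}) therefore shows that the two prefactors agree up to $\doteq$. By Lemma \ref{base}, this says that
\begin{equation}\label{rec}Z_mZ_{m+e_a+e_b}\,\kappa_a\kappa_b=Z_{m+e_a}Z_{m+e_b}\,\kappa_{b-a}.\end{equation}
Dividing (\ref{toda}) by its value at $z=0$ shows that $T^b_{m+e_a+e_b}$ is a complex multiple of $(A\,\partial A'-A'\,\partial A)/T^{-a}_m$. The denominator lies in $R_0$ and has constant term $1$. So $T^b_{m+e_a+e_b}\in R_0$, and $m+e_a+e_b$ is good.

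This proves (a) on $\N^{N-1}$. The product in (b) takes the values $Z_0$ at $0$ and $Z_0/\kappa_r$ at $e_r$, and it satisfies (\ref{rec}). So (b) holds on $\N^{N-1}$ as well.

Finally, we interpolate. Since $QM_k$ is finite-dimensional, it has a basis $Q_1,\dots,Q_d$ dual to some $q$-coefficients $[q^{l_1}],\dots,[q^{l_d}]$. Then (a) is the identity $\langle\F\rangle_m=\sum_iQ_i\cdot[q^{l_i}]\langle\F\rangle_m$. Each $q$-coefficient of this identity, and of (b), is a polynomial equation in $m$. It holds on $\N^{N-1}$, hence on $\C^{N-1}$. \end{proof}

\section{The contribution of the core}\label{cores}

For $N=1$, Theorem \ref{brackets} is Theorem \ref{main}(a). Let $N\geq2$, and let $m(\eta)$ and $n_a$ be the parameters of $\eta$ from Lemma \ref{rational}. By that lemma, the series in Theorem \ref{brackets} equals
$$\w(\eta)\,\Phi_\eta\,\langle\F\rangle_{m(\eta)},\qquad\text{where}\quad\Phi_\eta:=q^{|\eta|/N}Z_{m(\eta)}/Z_{m(\emptyset)}.$$
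This settles the case $\eta=\emptyset$. The following proposition completes the proof of Theorem \ref{brackets}, and with it that of Theorem \ref{intro}.

Let $\beta(x):=\frac12(\{x\}^2-\{x\})$, where $\{x\}$ is the fractional part, and put $K_r:=q^{N\beta(r/N)}\kappa_r$.

\begin{proposition}\label{klein} We have $\Phi_\eta=\prod_{a<b}K_{b-a}^{n_an_b}$. This is a holomorphic modular form for $\Gamma(N)$ of weight $\sum\frac12n_a(n_a-1)\leq 2|\eta|$. \end{proposition}

\begin{proof} The function $r\mapsto N\beta(r/N)$ on $\Z/N\Z$ has second difference $\frac1N-[r\equiv0]$. Summing by parts twice and using $\sum s_a=0$ gives
$$\sum_{a<b}m_am_b\,N\beta\big(\tfrac{b-a}N\big)=\tfrac12\sum_as_a^2.$$
By (\ref{low}), applied to $Y_\eta$ and to its runners, the right side is $|\eta|/N$ plus a constant. So by Theorem \ref{main}(b), $\Phi_\eta=\prod_{a<b}K_{b-a}^{m_am_b}$ up to a factor independent of $\eta$. Replacing each $m_a$ by $n_a=m_a+\frac1N$ introduces another such factor, since $\prod_bK_{b-a}$ does not depend on $a$ and $\sum m_a=0$. For $\eta=\emptyset$ we have $n=(0,\dots,0,1)$, so the total factor is $1$.

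We use the Klein forms $\mathfrak k_v(\tau)$, indexed by $v\in\Q^2\setminus\Z^2$; see \cite[Chapter 2, \S1]{kl} or \cite[\S2]{eks}. They are holomorphic and nowhere zero on the upper half-plane, and have order $\beta(v_1)$ in $q$. For $\gamma=(\gamma_{ij})\in SL_2(\Z)$ and $l\in\Z^2$ they satisfy
\begin{align*}\mathfrak k_v(\gamma\tau)&=(\gamma_{21}\tau+\gamma_{22})^{-1}\,\mathfrak k_{v\gamma}(\tau),\\ \mathfrak k_{v+l}&=(-1)^{l_1l_2+l_1+l_2}e^{-\pi i(l_1v_2-l_2v_1)}\,\mathfrak k_v.\end{align*}
For $0<r<N$, their product expansion says that $K_r$ is a constant multiple of $\mathfrak k_{(r/N,0)}(N\tau)$.

Let $\gamma\in\Gamma(N)$. It acts on $N\tau$ by an element of $SL_2(\Z)$ with top row $(\gamma_{11},N\gamma_{12})$ and the same automorphy factor. This element moves $(r/N,0)$ by $l=r\cdot((\gamma_{11}-1)/N,\gamma_{12})$. Since $N\mid\gamma_{12}$ and $r^2\equiv r\bmod2$, we get
$$K_r(\gamma\tau)=(\pm1)^r(\gamma_{21}\tau+\gamma_{22})^{-1}K_r(\tau),$$
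with $\pm1$ independent of $r$. The signs cancel in $\Phi_\eta$, because $\sum_{a<b}(b-a)n_an_b$ has the parity of $\sum_{a<b}(a+b)n_an_b=\sum_aa\,n_a(1-n_a)$, which is even. So $\Phi_\eta$ transforms with weight $-\sum_{a<b}n_an_b=\sum\frac12n_a(n_a-1)$.

For the cusps, let $\gamma\in SL_2(\Z)$, and write ${\rm diag}(N,1)\gamma=\gamma'\gamma''$ with $\gamma'\in SL_2(\Z)$ and $\gamma''$ upper triangular. The order of $\Phi_\eta$ at $\gamma\infty$ is then a positive multiple of
$$o:=\sum_{a<b}n_an_b\,\beta(x_b-x_a),\qquad x_a:=a\gamma'_{11}/N.$$
Put $\xi(x):=\sum_an_a(\{x-x_a\}-\frac12)$. The elementary formula
$$\int_0^1(\{x-y\}-\tfrac12)(\{x-y'\}-\tfrac12)\,dx=\beta(y-y')+\tfrac1{12}$$
gives $\int_0^1\xi^2=2o+\frac1{12}$. As the $n_a$ are integers with sum $1$, we have $\xi(x)\in x-x_0+\Z$ for a constant $x_0$. So $|\xi(x)|$ is at least the distance from $x-x_0$ to $\Z$, whose square has integral $\frac1{12}$. Hence $o\geq0$. \end{proof}

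\appendix

\section{Numerical example}

Take $N=3$. A tuple consisting of a single box in $\lambda^a$ has weight $-m_{a-1}m_a$. Hence
\begin{align*}Z_m&=1-(m_1m_2+m_2m_3+m_3m_1)\,q+\cdots,\\ \langle\PP_{1,1}\rangle_m&=\tfrac12(s_1^2-s_2^2)+(m_1m_2-m_3m_1)\,q+\cdots\\&=m_1(m_2-m_3)\big(\tfrac16+q+\cdots\big).\end{align*}
This agrees with Theorem \ref{main}(a), since $QM_1(\Gamma_1(3))$ is spanned by $G^1_{0,0}=\frac16+q+\cdots$.

The core $\eta=(1)$ has $n=(1,1,-1)$ and $m=(\frac23,\frac23,-\frac43)$. The three one-box weights are $\frac89,-\frac49,\frac89$. These are the values of $\w(\lambda)/\w(\eta)$ at $\lambda=(4)$, $(2,2)$ and $(1,1,1,1)$, as Lemma \ref{rational} requires.

Let $D$ consist of one point of index $1$ over each orbifold point of $X_3$. Only $\eta=(1)$ contributes in Proposition \ref{hurwitz}, with $\F_\eta=\w(\eta)=-1$. By Proposition \ref{klein},
$$H_3^\bullet(D)=\Phi_{(1)}=q^{1/3}\prod_{n\geq1}\frac{(1-q^{3n})^3}{1-q^n}=q^{1/3}+q^{4/3}+2q^{7/3}+2q^{13/3}+\cdots.$$
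The coefficients match the numbers of ideals of $\Z[\zeta_3]$ of norm $1,4,7,13$. The corresponding covers are the self-maps of $X_3$ induced by complex multiplication.

\end{document}
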